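\documentclass[oneside]{amsart}
\usepackage{geometry,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Quasi-Stationary Distributions on Countable Spaces]{Convergence and Rates of a Stochastic Approximation Algorithm for Quasi-Stationary Distributions on Countable State Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quasi-stationary distribution can be estimated by restarting an absorbed Markov chain from its own occupation measure. Blanchet, Glynn and Zheng proved convergence and a central limit theorem for this algorithm on finite state spaces, and left the countable case open. We prove almost sure convergence for every $R$-positive chain with a summable left eigenvector, and a central limit theorem whenever the asymptotic variance is finite. For chains in which absorption from distant states takes a long time, we prove that the algorithm selects the minimal quasi-stationary distributions. No Lyapunov function is assumed. For the M/M/1 queue we identify the error exactly: it is of order $1/\log n$.
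\end{abstract}
\maketitle

\section{Introduction}

Many absorbed Markov chains of practical interest, such as queues and interacting particle systems, have infinitely many states. Their quasi-stationary distributions (QSDs) can be simulated by running the chain until absorption and restarting it from a position sampled from its own past \cite{AFP,OD}.

The main theorem of Blanchet, Glynn and Zheng \cite{BGZ} states that this algorithm converges on a finite state space, and that a Central Limit Theorem (CLT) holds under an eigenvalue condition. They pose convergence on countable spaces as an open problem, with the M/M/1/$\infty$ queue as their example. To our knowledge, the strongest result in that direction is due to Mailler and Villemonais \cite{MV}. It needs bounded mean absorption times and a Lyapunov function, and it does not cover the queue.

This paper makes the following contributions.
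\begin{enumerate}
\item We prove convergence for all $R$-positive chains with a summable left eigenvector, and for all integrable test functions (Theorem \ref{thm:main}).
\item For these chains we prove a CLT whose only condition is that the asymptotic variance be finite. It contains the CLT of \cite{BGZ}.
\item We prove that the algorithm selects the minimal QSDs under a weak form of the condition of Ferrari, Kesten, Mart\'inez and Picco \cite{FKMP}. This needs no $R$-positivity, and it settles the M/M/1/$\infty$ case.
\item In this second class, we show that a polynomial almost sure rate is impossible without $R$-positivity (Theorem \ref{thm:slow}), and we find the exact rate for the queue (Theorem \ref{thm:queue}).
\end{enumerate}

Section \ref{sec:back} gives the assumptions and discusses earlier work, and Section \ref{sec:heur} describes the idea of the proof. Sections \ref{sec:main} and \ref{sec:slow} state the results in discrete time, and Section \ref{sec:ct} treats continuous time. Examples are in Section \ref{sec:ex}. The full proofs are in Section \ref{sec:proofs}.

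\section{Background and Related Literature}\label{sec:back}

\subsection{Quasi-Stationary Distributions}

Let $X$ be a Markov chain with a finite or countable set $S$ of non-absorbing states and absorption time $\tau$. Its substochastic transition matrix $Q$ on $S$ is assumed irreducible. We write $\mu(f)=\sum_x\mu(x)f(x)$ and $|\mu|=\sum_x|\mu(x)|$. The number
\[
\lambda=\limsup_{k\to\infty}\PP_x(\tau>k)^{1/k}
\]
is positive and does not depend on $x$. \emph{We assume throughout that $\lambda<1$}, and we set
\[
\beta=\frac1{1-\lambda},\qquad G=\sum_{k\ge0}Q^k .
\]
A QSD is a probability vector $\nu$ with $\nu Q=\rho\nu$ for some $\rho<1$. It is strictly positive, and $\PP_x(\tau>k)\le\rho^k/\nu(x)$, so $\rho\ge\lambda$. Thus $\lambda<1$ is necessary for a QSD to exist.

\begin{defn}
A QSD is \emph{minimal} if $\rho=\lambda$. The set of minimal QSDs is denoted by $\M$.
\end{defn}

We work under either of two conditions.
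\begin{itemize}
\item[(P)] (\emph{Positivity.}) There are $\nu\in\M$ and a function $h>0$ with $Qh=\lambda h$ and $\nu(h)=1$.
\item[(R)] (\emph{Remoteness.}) $S$ is infinite and $\displaystyle\sup_k\,\lambda^{-k}\liminf_{x\to\infty}\PP_x(\tau>k)=\infty$.
\end{itemize}
Here $x\to\infty$ means that $x$ leaves every finite set. Condition (P) says that $Q$ is $R$-positive with a summable left eigenvector, which is the setting of Seneta and Vere-Jones \cite{SVJ}. It always holds when $S$ is finite. Condition (R) follows from the hypothesis of \cite{FKMP} that $\PP_x(\tau\le k)\to0$ as $x\to\infty$ for every $k$. Either condition allows infinitely many QSDs.

\subsection{Stochastic Approximation Methods}

On finite spaces the algorithm was analyzed by the ODE method in \cite{BGZ} and by Bena\"im and Cloez \cite{BC}. Later work covers compact spaces \cite{BCP}, diffusions in bounded domains \cite{BCV}, and reducible finite chains \cite{BBG}.

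The theorem of \cite{MV} allows general Polish spaces. Applied to the present algorithm on a countable space, its hypotheses include $\sup_x\E_x\tau<\infty$ and a function $V\ge1$ with finite sublevel sets such that $GV\le\theta V+C$, where $\theta<\inf_x\E_x\tau$. In the supremum norm weighted by $V$, the kernel $G$ is then a finite rank operator plus an operator whose norm is less than the spectral radius of $G$. By the Krein--Rutman theorem this is a special case of (P).

\subsection{Fleming--Viot Method}

Selection of the minimal QSD is a well-known question for the Fleming--Viot particle system \cite{GJ}. It has been proved for particular models, including subcritical branching processes \cite{AFGJ} and Brownian motion with drift \cite{Tough}. Our results do not concern that system.

\subsection{Urn and Branching Processes}

The algorithm is a P\'olya urn \cite{AFP}, and we use the continuous-time embedding of Athreya and Karlin \cite{AK}. Fluctuation theorems are known for urns with finitely many colours \cite{Jan04}. Under assumptions of spectral gap type, they are also known for balanced urns with infinitely many colours \cite{JMV} and for branching Markov processes \cite{RSZ,DH}. For strong laws with infinitely many types in the positive recurrent case, see \cite{AD,BaBC}. An $L^2$ law beyond that case is proved in \cite{JS}.

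Several of our tools are adapted from elsewhere. The concentration argument in Lemma \ref{lem:ratio} is in the spirit of the ratio limit theorem of Kingman and Orey \cite{KO}. Lemma \ref{lem:upper} uses a general branching process counted with a characteristic, as in Nerman \cite{Ner}, and a truncation of the kind used by Asmussen and Hering \cite{AH}. The proof of the CLT conditions on an earlier time, as in \cite{RSZ}. The analysis of the queue uses Biggins' method for analytic families of martingales \cite{Big}; see \cite{Jan18} for its use with urns.

\section{Heuristic Motivation}\label{sec:heur}

Up to a time change, the ODE associated with the algorithm is $\dot\mu=\mu G-\mu(G\one)\mu$. Every QSD is a rest point. On an infinite space there may be a continuum of them, and mass may also escape to infinity. Comparing the algorithm with the ODE on time windows of fixed length therefore cannot identify the limit.

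We use much longer windows. On the natural time scale, the unnormalized occupation measure $Z_t$ has mass $e^{\beta t+o(t)}$, so its relative noise is exponentially small. The approximation $Z_{s+r}\approx Z_se^{rG}$ should then remain valid for $r$ proportional to $s$. Now expand
\[
Z_se^{rG}=\sum_{j\ge0}\frac{r^j}{j!}Z_sG^j .
\]
If the mass of this sum grows at rate $\beta$ throughout the window, the sum must be dominated by the terms with $j\approx\beta r$. Multiplying the sum by $G$ has the same effect as multiplying its $j$-th term by $j/r$. Hence $Z_tG\approx\beta Z_t$, which is the equation of a minimal QSD. Lemmas \ref{lem:window}--\ref{lem:ratio} make this argument rigorous.

\section{Analysis of the Algorithm}\label{sec:main}

\subsection{Precise Description of the Algorithm}

A \emph{tour} is a run of the chain up to absorption. Its occupation measure is $N=\sum_{k<\tau}\delta_{X_k}$, so that $\E_xN(f)=Gf(x)$.

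Fix a finitely supported probability vector $\mu_0$ and a number $T_0>0$, and put $\Lambda_0=T_0\mu_0$. Given the first $n$ tours, start a new tour from a state drawn from $\mu_n$, call its occupation measure $N_{n+1}$, and set
\begin{equation}\label{eq:alg}
\Lambda_{n+1}=\Lambda_n+N_{n+1},\qquad
\mu_{n+1}=\frac{\Lambda_{n+1}}{|\Lambda_{n+1}|},\qquad
T_{n+1}=\frac{|\Lambda_{n+1}|}{n+2}.
\end{equation}
This is the recursion studied in \cite{BGZ}.

\subsection{Convergence}

Write $d(\mu,\M)=\inf_{\nu\in\M}|\mu-\nu|$.

\begin{thm}\label{thm:main}
Consider an irreducible absorbed chain on a finite or countable space, with $\lambda<1$.
\begin{enumerate}
\item Assume (P) or (R). With probability one, $(\mu_n)$ is relatively compact in total variation, all its limit points belong to $\M$, and $T_n\to\beta$. In particular $d(\mu_n,\M)\to0$, and $\mu_n$ converges to the minimal QSD whenever that is unique.
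\item Assume (P). Then $\M=\{\nu\}$, and for each $f\in L^1(\nu)$ we have $\mu_n(f)\to\nu(f)$ with probability one.
\item Assume (P). Let $f\in L^2(\nu)$, put $\bar f=f-\nu(f)$, and suppose that
\[
\sigma^2(f):=\frac1\beta\int_0^\infty e^{-\beta r}\,\E_\nu\big[N(e^{rG}\bar f)^2\big]\,dr<\infty .
\]
Then $\sqrt n\,(\mu_n(f)-\nu(f))\to^d\mathcal N(0,\sigma^2(f))$.
\end{enumerate}
\end{thm}

\begin{proof}[Outline of the proof]
The argument of Section \ref{sec:heur} gives $\mu_n(Q^kf)-\lambda^k\mu_n(f)\to0$ for bounded $f$. Under (R), the choice $f=\one$ yields tightness. Under (P), we decompose the process at the tours started from one fixed state. A renewal inequality shows that $e^{-\beta t}|Z_t|$ stays away from zero, and a truncation argument then bounds the mass outside finite sets. The CLT is proved at fixed times for $Z_t$ and then transferred to the $n$-th tour. The full proof is in Sections \ref{sub:conv}--\ref{sub:clt}.
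\end{proof}

\begin{rem}
By Lemma \ref{lem:mom}, $G$ is bounded on $L^2(\nu)$ and $\E_\nu N(g)^2\le4\beta^2\nu(g^2)$. Hence $\sigma^2(f)$ is finite for all $f\in L^2(\nu)$ if the spectrum of $G$ on $\{f:\nu(f)=0\}$ lies in the half-plane $\mathrm{Re}\,z<\beta/2$. For finite $S$ this reads
\[
\mathrm{Re}\,\frac1{1-\lambda'}<\frac12\cdot\frac1{1-\lambda}
\quad\text{for all non-principal eigenvalues $\lambda'$ of $Q$,}
\]
which is the condition of \cite{BGZ}. The functions with $\sigma^2(f)<\infty$ form a vector space, so the multivariate CLT follows by the Cram\'er--Wold device.
\end{rem}

\section{Rate of Convergence Without Positivity}\label{sec:slow}

\subsection{A General Obstruction}

On a finite space the error decays like a power of $n$, even when the CLT fails \cite{Jan04,BC}. Under (R), this can happen only if (P) holds as well.

\begin{thm}\label{thm:slow}
Suppose that (R) holds and (P) fails. Then, with probability one,
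\[
\sum_{n\ge1}\frac{(\beta-T_n)^+}{n}=\infty
\qquad\text{and}\qquad
\sum_{n\ge1}\frac{d(\mu_n,\M)}{n}=\infty .
\]
In particular, neither error is $O((\log n)^{-1-\epsilon})$ for any $\epsilon>0$.
\end{thm}

\subsection{Counterexample to the CLT: the M/M/1 Queue}

Let $S=\{1,2,\dots\}$. The chain moves up with probability $p\in(0,1/2)$ and down with probability $q=1-p$, and is absorbed at $0$. Put $\gamma=\sqrt{p/q}$. The vector
\[
\nu(y)=(1-\gamma)^2\,y\,\gamma^{y-1}
\]
is a QSD with eigenvalue $2\sqrt{pq}$. Since $Q^{2k}(1,1)=\frac1{k+1}\binom{2k}k(pq)^k$, we have $\lambda=2\sqrt{pq}$, so $\nu$ is minimal.

\begin{thm}\label{thm:queue}
For this chain and each bounded $f$, with probability one,
\[
(\log n)\big(\mu_n(f)-\nu(f)\big)\to-\frac{1-\lambda}{2\lambda}\sum_{y\ge1}y^2\big(f(y)-\nu(f)\big)\nu(y),
\qquad
(\log n)(T_n-\beta)\to-\frac{3\beta}2 .
\]
\end{thm}

The leading error is thus deterministic, and it does not depend on the initial condition.

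\section{Algorithm for Continuous-Time Markov Chains}\label{sec:ct}

Let $X$ be a non-explosive continuous-time chain, irreducible on $S$, with possibly unbounded rates. Let $P_t(x,y)=\PP_x(X_t=y)$ for $x,y\in S$. The algorithm is \eqref{eq:alg} with $N=\int_0^\tau\delta_{X_t}dt$. Set
\[
\lambda=\limsup_{t\to\infty}\PP_x(\tau>t)^{1/t},\qquad
\beta=\frac1{\log(1/\lambda)},\qquad G=\int_0^\infty P_t\,dt .
\]
In the definitions of $\M$ and (P), the eigenvector equations become $\nu P_t=\lambda^t\nu$ and $P_th=\lambda^th$ for all $t\ge0$. In (R), the supremum is over real times.

\begin{thm}\label{thm:ct}
With these definitions, Theorem \ref{thm:main} holds in continuous time.
\end{thm}

\section{Examples}\label{sec:ex}

\subsection{Queues and Other Skip-Free Chains}

Consider an irreducible discrete-time chain on $\{1,2,\dots\}$, absorbed at $0$, whose downward steps have size one and whose upward steps are arbitrary. This includes birth--death chains and the embedded M/G/1 queue. Since $\tau\ge X_0$, condition (R) holds as soon as $\lambda<1$. The equation $\nu Q=\lambda\nu$ reads
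\[
\nu(y+1)Q(y+1,y)=\lambda\nu(y)-\sum_{x\le y}\nu(x)Q(x,y),
\]
and irreducibility gives $Q(y+1,y)>0$, so $\M$ has at most one element. Therefore, \emph{if such a chain has any QSD, the algorithm converges almost surely to the minimal one.} The continuous-time M/M/1/$\infty$ queue with traffic intensity below one is covered in the same way, because its rates are bounded and absorption from $x$ takes at least $x$ jumps.

\subsection{Contact Process on the Lattice}

The subcritical contact process on $\mathbb Z^d$, taken modulo translations, is a chain on a countable space. Andjel, Ezanno, Groisman and Rolla \cite{AEGR} proved that it is $R$-positive with a summable left eigenvector, so (P) holds. By Theorem \ref{thm:ct} the algorithm converges on the infinite lattice, for every $d$ and every subcritical infection rate. Here, as in the previous example, $\sup_x\E_x\tau=\infty$.

\section{Discussion and Conclusion}

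The convergence theorem of \cite{BGZ} extends to the two classical settings in which QSDs on countable spaces are known to exist, and its CLT extends to the first of them. In the second, the algorithm can be consistent and yet extremely slow.

Three questions are not answered here. When $\M$ has several elements we prove convergence to the set $\M$, and not to a single point. We do not know whether $\sigma^2(f)<\infty$ is necessary for the CLT on an infinite space. Finally, we have not treated uncountable state spaces.

\section{Proof of Main Results}\label{sec:proofs}

Theorems \ref{thm:main} and \ref{thm:ct} are proved together. Let $\TT$ be $\{0,1,\dots\}$ with counting measure and $P_t=Q^t$, or $[0,\infty)$ with Lebesgue measure. For $0<z<1$ put $b(z)=\int_\TT z^t\,dt$. In both cases
\[
G=\int_\TT P_t\,dt,\qquad \beta=b(\lambda),\qquad b(\sqrt z)\le2b(z).
\]
All entries of $G$ are positive, $\nu G=\beta\nu$ for $\nu\in\M$, and $Gh=\beta h$ under (P).

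We assume (P) or (R), and fix a state $x_*$ with $\mu_0(x_*)>0$. We write $\one_*$ for its indicator function, and $\Psi f(x)=\E_x[N(f)^2]$. The constant $C$ may change from line to line. Asymptotic statements about random quantities hold almost surely, with random implied constants.

\subsection{Proof of Convergence}\label{sub:conv}

\subsubsection{Estimates for a single tour}

\begin{lem}\label{lem:mom}
For $z\in(\lambda,1)$ let $V_z(x)=\E_xz^{-\tau}\in[1,\infty)$. Then $GV_z\le b(z)V_z$. If $|f|\le V_{\sqrt z}$, then $\Psi f\le4b(z)^2V_z$. If $\nu\in\M$ and $f\in L^2(\nu)$, then
\[
\nu\big((Gf)^2\big)\le\nu(\Psi f)\le4\beta^2\nu(f^2).
\]
\end{lem}

\begin{proof}
The Markov property gives $P_tV_z\le z^tV_z$, which proves the first claim. By the Cauchy--Schwarz inequality, for $0<w<1$,
\[
(Gf)^2\le\Psi f\le b(w)\int_\TT w^{-t}P_t(f^2)\,dt .
\]
For the second claim take $w=\sqrt z$ and use $V_{\sqrt z}^2\le V_z$. For the third take $w=\sqrt\lambda$ and use $\nu P_t=\lambda^t\nu$.
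\end{proof}

\begin{lem}\label{lem:local}
For $0<z<\lambda$ we have $\int_\TT z^{-t}P_t(x_*,x_*)\,dt=\infty$. Under (P), $\M=\{\nu\}$.
\end{lem}

\begin{proof}
If the integral were finite, irreducibility would give
\begin{equation}\label{eq:fast}
P_t(x_*,y)=O(z^t)\quad\text{for every }y .
\end{equation}
In continuous time this also uses $P_{t+u}(x_*,y)\ge P_t(x_*,y)\inf_{v\le1}P_v(y,y)$ for $u\le1$.

Under (P), the matrix $P_1(x,y)h(y)/(\lambda h(x))$ is stochastic and irreducible, with stationary distribution $\nu(x)h(x)$. It is therefore recurrent, which rules out \eqref{eq:fast}. For any $\nu'\in\M$ the measure $\nu'(x)h(x)$ is also invariant, so recurrence gives $\nu'=\nu$.

Under (R) there are $v>0$, $\theta>\lambda^v$ and a finite set $K$ such that $\PP_y(\tau>v)\ge\theta$ for $y\notin K$. The numbers $a_n=\PP_{x_*}(\tau>nv)$ then satisfy $a_n\le P_{nv}(x_*,K)+a_{n+1}/\theta$. Since $\theta^{-k}a_{n+k}\to0$ as $k\to\infty$, iteration and \eqref{eq:fast} give
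\[
a_n\le\sum_{k\ge0}\theta^{-k}P_{(n+k)v}(x_*,K)=O(z^{nv}).
\]
This contradicts the definition of $\lambda$.
\end{proof}

\subsubsection{The embedding}

Let $E_0,E_1,\dots$ be independent unit exponentials, independent of the algorithm. Put $t_0=0$, $t_{n+1}=t_n+E_n/|\Lambda_n|$, and $Z_t=\Lambda_n$ for $t_n\le t<t_{n+1}$. Let $(\F_t)$ be the filtration of $Z$. Tours start from $x$ at rate $Z_{t-}(x)$, and each is added to $Z$ instantaneously.

For $z\in(\lambda,1)$, the process $e^{-b(z)t}Z_t(V_z)$ stopped at $t_n$ is a nonnegative supermartingale, by Lemma \ref{lem:mom}. Since $V_z\ge1$, the expected number of jumps before $t\wedge t_n$ is bounded in $n$. Hence $t_n\to\infty$, and the unstopped process is a supermartingale too.

By superposition of Poisson processes, $Z$ has the following \emph{branching description}. A tour with occupation measure $N$, born at time $s$, begets tours whose birth times and starting states form a Poisson process of intensity $du\otimes N(dx)$ on $(s,\infty)\times S$. The measure $Z_0$ acts as an ancestor born at time $0$.

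Fix $z_0\in(\lambda,1)$ with $b_0:=b(z_0)\le1.1\beta$, and let $V=V_{\sqrt{z_0}}$. Call $f$ \emph{admissible} if $f/V$ is bounded. Bounded functions are admissible, and $G$ preserves admissibility because $GV\le2b_0V$. For admissible $f$,
\[
M_t(f)=Z_t(f)-Z_0(f)-\int_0^tZ_u(Gf)\,du
\]
is a square integrable martingale with bracket $\int_0^tZ_u(\Psi f)\,du$.

Let $A$ be a matrix with $0\le A\le G$ entrywise. The function $u\mapsto Z_u(e^{(t-u)A}f)$ has derivative $-Z_u(Ae^{(t-u)A}f)$ between jumps. Compensating its jumps gives
\begin{equation}\label{eq:duh}
Z_t(f)=Z_s\big(e^{(t-s)A}f\big)+\int_s^tZ_u\big((G-A)e^{(t-u)A}f\big)\,du+D^A_{s,t}(f).
\end{equation}
Here $D^A_{s,t}(f)$ is the compensated sum of $N_n(e^{(t-t_n)A}f)$ over $s<t_n\le t$. It has mean zero given $\F_s$, and
\begin{equation}\label{eq:var}
\E\big[D^A_{s,t}(f)^2\big]=\int_s^t\E\,Z_u\big(\Psi(e^{(t-u)A}f)\big)\,du .
\end{equation}
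Taking $A=G$ shows that $\E[Z_t\mid\F_s]=Z_se^{(t-s)G}$ as measures.

\subsubsection{Approximation on long windows}

\begin{lem}\label{lem:window}
Let $f$ be admissible. For all real $s\ge0$ and $0\le r\le s/10$,
\begin{equation}\label{eq:noise}
\E\big[D^A_{s,s+r}(f)^2\big]\le Ce^{1.6\beta s}.
\end{equation}
Moreover $M_t(f)=O(e^{0.9\beta t})$ and, as $s\to\infty$ through the integers,
\[
\sup_{0\le r\le s/10}\big|Z_{s+r}(f)-Z_s(e^{rG}f)\big|=O(e^{0.9\beta s}).
\]
\end{lem}

\begin{proof}
We have $|e^{vA}f|\le Ce^{2b_0v}V$, so $\Psi(e^{vA}f)\le Ce^{4b_0v}V_{z_0}$ by Lemma \ref{lem:mom}. Also $\E Z_u(V_{z_0})\le Ce^{b_0u}$. Thus \eqref{eq:var} with $t=s+r$ is at most $Ce^{b_0s+4b_0r}\le Ce^{1.4b_0s}$, which proves \eqref{eq:noise}. Similarly $\E M_t(f)^2\le Ce^{b_0t}$.

The difference inside the supremum is $D^G_{s,s+r}(f)$. By the definition of $M$,
\[
D^G_{s,t}(f)=\int_s^tD^G_{s,u}(Gf)\,du+M_t(f)-M_s(f).
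\]
By \eqref{eq:noise} for $Gf$ and Doob's inequality, the supremum has $L^2$ norm at most $C(1+s)e^{0.8\beta s}$. The same bound holds for $\sup_{t\le s}|M_t(f)|$. The Borel--Cantelli lemma gives both almost sure claims.
\end{proof}

\subsubsection{The growth rate}

\begin{lem}\label{lem:growth}
Both $|Z_t|$ and $Z_t(x_*)$ are $e^{\beta t+o(t)}$.
\end{lem}

\begin{proof}
The supermartingale $e^{-b(z)t}Z_t(V_z)$ is almost surely bounded. Letting $z\downarrow\lambda$ gives the upper bound.

For the lower bound fix $0<c<\beta$, and choose $z<\lambda$ with $b(z)>c$. The coefficient of $P_t$ in $G^j$ is $\binom{t+j-1}{t}$ in discrete time and $t^{j-1}/(j-1)!$ in continuous time. Summing over $j$ shows that $\sum_{j\ge1}b(z)^{-j}G^j$ is a positive multiple of $\int_\TT z^{-t}P_t\,dt$. By Lemma \ref{lem:local}, there is $m\ge1$ with $G^m(x_*,x_*)>c^m$. By monotone convergence the same holds for the restriction $G_K$ of $G$ to a large finite set $K$. The function
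\[
\varphi=\sum_{j=0}^{m-1}c^{-j}G_K^j\one_*
\]
has finite support $B$, and satisfies $\varphi\ge\one_*$ and $G\varphi\ge c\varphi$. On $B$ we have $\Psi\varphi\le C\varphi$.

Let $Y_t=Z_t(\varphi)$. Tours start from $x_*$ at rate at least $Z_0(x_*)$, so $Y_t\uparrow\infty$. Now $\log(Y_t/Y_0)$ is at least the sum of $\log(1+N_n(\varphi)/Y_{t_n-})$ over the tours started in $B$ by time $t$. Since $y-y^2/2\le\log(1+y)\le y$ for $y\ge0$, this sum has compensator at least $\int_0^t(c-C/Y_u)\,du$, and its martingale part has bracket at most $Ct/Y_0$. The martingale strong law gives $\liminf t^{-1}\log Y_t\ge c$.

Finally, $Z_t(x_*)\ge\sum_{0<t_n\le t}\min(1,N_n(x_*))$. The compensator of this sum is at least $c'\int_0^tY_u\,du\ge c'Y_{t-1}$ for some $c'>0$. An increasing process with bounded jumps is asymptotic to its compensator when the latter diverges. Hence $\liminf t^{-1}\log Z_t(x_*)\ge c$, and we let $c\uparrow\beta$.
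\end{proof}

\subsubsection{A ratio limit theorem}

\begin{lem}\label{lem:ratio}
We have $T_n\to\beta$. For each bounded $f$ and each $v\in\TT$,
\begin{equation}\label{eq:ratio}
\mu_n(P_vf)-\lambda^v\mu_n(f)\to0 .
\end{equation}
\end{lem}

\begin{proof}
For large real $t$ put $s=\lfloor20t/21\rfloor$ and $r=t-s$, so that $r\sim s/20$. Let $F(u)=Z_s(e^{uG}\one)$. By Lemmas \ref{lem:window} and \ref{lem:growth},
\[
F(u)\sim|Z_{s+u}|=e^{\beta(s+u)+o(s)}\quad\text{uniformly in }0\le u\le s/10 .
\]
Fix a sample path on which this holds. Define a probability distribution on $j\ge0$ by $w_j=r^jZ_s(G^j\one)/(j!\,F(r))$. For fixed $|\theta|\le1/2$ and large $t$ we have $re^\theta\le s/10$, so
\[
\sum_jw_je^{\theta(j-\beta r)}=e^{-\theta\beta r}\frac{F(re^\theta)}{F(r)}
=e^{\beta r(e^\theta-1-\theta)+o(r)}\le e^{\beta r\theta^2+o(r)} .
\]
Apply this to $\pm\theta$ with $\theta>0$. Jensen's inequality gives
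\[
\theta\sum_jw_j|j-\beta r|\le\log2+\beta r\theta^2+o(r).
\]
Since $\theta$ can be arbitrarily small, $\sum_jw_j|j/r-\beta|\to0$. For bounded $f$ it follows that
\[
Z_s\big(e^{rG}(Gf-\beta f)\big)=\sum_{j\ge0}\Big(\frac jr-\beta\Big)\frac{r^j}{j!}Z_s(G^jf)=o(F(r)).
\]
Lemma \ref{lem:window}, applied to the admissible function $Gf-\beta f$, now yields
\begin{equation}\label{eq:G}
Z_t(Gf-\beta f)=o(|Z_t|).
\end{equation}

In discrete time, $\beta(Qf-\lambda f)=(G-\beta)(f-Qf)$. So \eqref{eq:G} gives \eqref{eq:ratio} for $v=1$, and the general case follows by iteration. In continuous time put $\psi=\lambda^{-v}P_vf-f$ and $g=\beta^{-1}\int_0^v\lambda^{-u}P_uf\,du$. Integrating the derivative of $u\mapsto\lambda^{-u}P_uGf$ over $[0,v]$ gives $G\psi=Gg-\beta g$. Thus $\beta\psi=(G-\beta)(g-\psi)$ with $g-\psi$ bounded, and \eqref{eq:G} again gives \eqref{eq:ratio}.

The number of tours up to time $t$ is asymptotic to its compensator $\int_0^t|Z_u|\,du=e^{\beta t+o(t)}$. By \eqref{eq:G} with $f=\one$ and the bound on $M_t(\one)$,
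\[
|Z_t|=|Z_0|+\int_0^tZ_u(G\one)\,du+M_t(\one)\sim\beta\int_0^t|Z_u|\,du .
\]
Hence $T_n\to\beta$.
\end{proof}

Apply \eqref{eq:ratio} to indicators of single states and rational $v$, and use continuity in $v$ in continuous time. This shows that, almost surely, every total variation limit point of $(\mu_n)$ lies in $\M$. On a countable set, tightness implies relative compactness in total variation. So for part (1) of the theorem it remains only to prove tightness.

\subsubsection{Tightness under (R)}

Let $c_v=\liminf_{x\to\infty}\PP_x(\tau>v)$. If $c_v>0$, there is a finite set $K$ with $P_v\one\ge c_v/2$ outside $K$. Then \eqref{eq:ratio} with $f=\one$ gives
\[
\limsup_n\mu_n(S\setminus K)\le2\lambda^v/c_v .
\]
By (R), the right side tends to zero along a sequence of values of $v$. This proves part (1) under (R).

\subsection{Proof of Convergence in the Positive Case}\label{sub:pos}

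Assume (P). The nonnegative martingale $W_t=e^{-\beta t}Z_t(h)$ converges to a limit $W$. Therefore
\[
L(t):=e^{-\beta t}Z_t(x_*)\le W_t/h(x_*)
\]
is almost surely bounded. Since $Z_0\le C\nu$, we also have $\E Z_t\le Ce^{\beta t}\nu$.

\subsubsection{The renewal kernel}

In this subsection $A$ is $G$ with row $x_*$ replaced by zero. Define
\[
\kappa_v=e^{-\beta v}\delta_{x_*}Ge^{vA},\qquad k(v)=\kappa_v(x_*)>0,\qquad \bar k(t)=\int_t^\infty k(v)\,dv .
\]

\begin{lem}\label{lem:kernel}
We have $\int_0^\infty\kappa_v\,dv\le\nu/\nu(x_*)$, $\int_0^\infty k(v)\,dv=1$ and $\int_0^\infty\bar k(t)\,dt<\infty$.
\end{lem}

\begin{proof}
We have $\nu A=\beta\nu-\nu(x_*)\delta_{x_*}G$ and $Ah=\beta h-\beta h(x_*)\one_*$. Differentiating $e^{-\beta t}\nu e^{tA}$ and $e^{-\beta t}e^{tA}h$ therefore gives
\[
\nu=e^{-\beta t}\nu e^{tA}+\nu(x_*)\int_0^t\kappa_v\,dv,
\qquad
h\ge\beta h(x_*)\int_0^\infty e^{-\beta t}e^{tA}\one_*\,dt .
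\]
The identity proves the first claim. At $x_*$ it reads $1-\int_0^tk=e^{-\beta t}\nu(e^{tA}\one_*)/\nu(x_*)$. This function of $t$ is nonnegative and decreasing. It is integrable by the inequality, since $\nu(h)=1$. So it tends to zero and equals $\bar k(t)$.
\end{proof}

\subsubsection{Non-degeneracy}

\begin{lem}\label{lem:lower}
Almost surely $\inf_tL(t)>0$. In particular $W>0$.
\end{lem}

\begin{proof}
Use \eqref{eq:duh} with $f=\one_*$ and $s=10t/11$, and drop the first term. This gives
\begin{equation}\label{eq:renew}
L(t)\ge\int_0^{t/11}L(t-v)k(v)\,dv-\epsilon_t,\qquad \epsilon_t=e^{-\beta t}\big|D^A_{10t/11,\,t}(\one_*)\big| .
\end{equation}
By \eqref{eq:noise}, $\E\epsilon_t\le Ce^{-\beta t/5}$. So $\int_0^\infty e^{\beta t/10}\epsilon_t\,dt$ is almost surely finite, and $\int_a^\infty\epsilon_t\,dt=O(e^{-\beta a/10})$. The rest of the argument is pathwise.

Let $a\ge21$ and $a'\ge a+2$. Integrate \eqref{eq:renew} over $t\in[a,a']$ and put $u=t-v$. The constraint $v\le t/11$ becomes $v\le u/10$. On the right side, $L(u)$ receives weight at least $1-\bar k(a'-u)-\bar k(u/10)$ for $u\in[a,a']$, and at least $c_0:=\int_1^2k>0$ for $u\in[a-1,a]$. Hence
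\begin{equation}\label{eq:cons}
\int_a^{a'}L(u)\bar k(a'-u)\,du\ \ge\ c_0\int_{a-1}^aL(u)\,du-\int_a^\infty L(u)\bar k(u/10)\,du-\int_a^\infty\epsilon_t\,dt .
\end{equation}

Since $L$ is bounded, there are arbitrarily large $a$ with $L(a-1)\ge\frac12\sup_{u\ge a-1}L(u)$. For such $a$, because $e^{\beta u}L(u)$ is nondecreasing, the right side of \eqref{eq:cons} is at least
\[
L(a-1)\Big(c_0e^{-\beta}-2\int_a^\infty\bar k(u/10)\,du\Big)-O(e^{-\beta a/10}).
\]
Now $\bar k$ is integrable, and $L(a-1)=e^{o(a)}$ by Lemma \ref{lem:growth}. We can therefore fix $a$ for which the right side of \eqref{eq:cons} is a number $c_1>0$.

Choose $m$ with $(\sup L)\int_m^\infty\bar k\le c_1/2$. Since $\bar k\le1$, \eqref{eq:cons} gives, for all large $a'$,
\[
c_1/2\le\int_{a'-m}^{a'}L(u)\,du\le me^{\beta m}L(a').
\]
On bounded time intervals, $L(t)\ge e^{-\beta t}Z_0(x_*)$ is also bounded below.
\end{proof}

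\subsubsection{Uniform integrability}

\begin{lem}\label{lem:upper}
For each nonnegative $f\in L^1(\nu)$, almost surely
\[
\limsup_{t\to\infty}e^{-\beta t}Z_t(f)\le e^\beta\,(\sup L)\,\nu(f)/\nu(x_*).
\]
\end{lem}

\begin{proof}
Use the branching description. Call the ancestor and the tours started from $x_*$ \emph{founders}. The \emph{family} of a founder consists of itself and those descendants whose line of descent from it contains no other founder. Let $0=s_0<s_1<\cdots$ be the birth times of the founders. Let $\chi_i(v)$ be the sum of $N(f)$ over the members of family $i$ born by time $s_i+v$. Then
\[
Z_t(f)=\sum_{s_i\le t}\chi_i(t-s_i).
\]

The families with $i\ge1$ are i.i.d.\ when viewed from their birth times; write $\chi$ for a copy of $\chi_1$. A family evolves like $Z$ with the tours from $x_*$ suppressed, so its mean evolves by $e^{vA}$. Thus
\[
\E\chi(v)=e^{\beta v}\kappa_v(f),\qquad \E\chi_0(v)=Z_0(e^{vA}f)\le Ce^{\beta v}\kappa_v(f),
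\]
where we used $Z_0\le C\delta_{x_*}G$. By Lemma \ref{lem:kernel} and the monotonicity of $\chi_0$, the sum $\sum_me^{-\beta m}\chi_0(m)$ over integers $m\ge0$ has finite mean. So $e^{-\beta m}\chi_0(m)\to0$.

We may construct $Z$ by sampling each entire family at the birth of its founder. New founders arrive at rate $Z_{u-}(x_*)$, which is determined by the families already sampled. In the resulting filtration, the marked point process $(s_i,\chi_i)_{i\ge1}$ has compensator $Z_u(x_*)\,du\otimes\mathrm{Law}(\chi)$.

For $i\ge1$ and integers $m\ge s_i$, put $\xi_{i,m}=e^{-\beta m}\chi_i(m-s_i)$. Let $Y(v)=e^{-\beta v}\chi(v)$. Summing two geometric series shows that, for $y\ge0$,
\[
\sum_{m\in\mathbb Z}e^{\beta(m-v)}\min\big(1,e^{-2\beta(m-v)}y^2\big)\le\frac{2y}{1-e^{-\beta}} .
\]
Together with $\E Z_u(x_*)\le Ce^{\beta u}$, this gives
\begin{align*}
\sum_m\E\sum_i\min(1,\xi_{i,m}^2)
&\le C\sum_m\int_0^me^{\beta(m-v)}\,\E\min\big(1,e^{-2\beta(m-v)}Y(v)^2\big)\,dv\\
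&\le C\int_0^\infty\kappa_v(f)\,dv<\infty .
\end{align*}

This bound has two consequences. First, only finitely many $\xi_{i,m}$ exceed $1$. Second, the difference between $\sum_i\min(1,\xi_{i,m})$ and its compensator has second moment summable in $m$, so it tends to zero almost surely. That compensator is at most
\[
\int_0^mL(m-v)\kappa_v(f)\,dv\le(\sup L)\,\nu(f)/\nu(x_*).
\]
This proves the bound along the integers, without the factor $e^\beta$. The monotonicity of $Z_t(f)$ completes the proof.
\end{proof}

Let $\Gamma=e^\beta\sup L/(\nu(x_*)\inf L)$, which is finite by Lemma \ref{lem:lower}. Since $|Z_t|\ge e^{\beta t}L(t)$, Lemma \ref{lem:upper} gives
\[
\limsup_n\mu_n(|f|\one_{S\setminus K})\le\Gamma\,\nu(|f|\one_{S\setminus K})
\]
for $f\in L^1(\nu)$ and finite $K$. Let $K\uparrow S$. The case $f=\one$ proves tightness, hence part (1), and so $|\mu_n-\nu|\to0$. The general case then proves part (2).

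Applying part (2) to $g$ and to $h$, we obtain
\begin{equation}\label{eq:slln}
e^{-\beta t}Z_t(g)=W_t\,\frac{Z_t(g)}{Z_t(h)}\to W\nu(g)\qquad\text{for each }g\in L^1(\nu).
\end{equation}

\subsection{Rate of Convergence Proof}\label{sub:clt}

Assume (P), $\nu(f)=0$ and $\sigma^2(f)<\infty$. Write $\|\cdot\|$ for the norm of $L^2(\nu)$, and put
\[
f_r=e^{rG}f,\qquad \Sigma_a=\int_0^ae^{-\beta r}\nu(\Psi f_r)\,dr,
\]
so that $\Sigma_\infty=\beta\sigma^2(f)$. By Lemma \ref{lem:mom} and $\E Z_u\le Ce^{\beta u}\nu$, the statements about $M_t$, and \eqref{eq:duh}--\eqref{eq:var} with $A=G$, remain valid for functions in $L^2(\nu)$.

\subsubsection{Second moments}

Since $\|Gf_r\|^2\le\nu(\Psi f_r)$, the function $e^{-\beta r/2}\|Gf_r\|$ is square integrable on $[0,\infty)$. From $f_r=f+\int_0^rGf_u\,du$ and Young's convolution inequality, so is $e^{-\beta r/2}\|f_r\|$. The latter also tends to zero, because $\|f_t\|\le e^{2\beta}\|f_r\|$ for $t-1\le r\le t$.

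Apply \eqref{eq:duh} and \eqref{eq:var} with $s=0$ and $A=G$. For $a\ge0$ we get
\begin{equation}\label{eq:second}
\limsup_{t\to\infty}e^{-\beta t}\,\E\big[Z_{t-a}(f_a)^2\big]\le C(\Sigma_\infty-\Sigma_a),
\qquad
\E\big[Z_t(Gf)^2\big]\le Ce^{\beta t},
\end{equation}
with $C$ independent of $a$ and $t$. The second bound uses $\nu(\Psi(Gf_r))\le16\beta^4\|f_r\|^2$.

\subsubsection{The limit at fixed times}

\begin{lem}\label{lem:stable}
As $t\to\infty$, $e^{-\beta t/2}Z_t(f)$ converges stably to $\sqrt{W\Sigma_\infty}\,\xi$, where $\xi$ is standard normal and independent of $\F_\infty$.
\end{lem}

\begin{proof}
Fix $a>0$. By the branching description, given $\F_{t-a}$, the increment $Z_t(f)-Z_{t-a}(f)$ is compound Poisson with L\'evy measure $\sum_xZ_{t-a}(x)\Pi_x$. Here $\Pi_x$ is the L\'evy measure of $Z_a(f)-Z_0(f)$ when $Z_0=\delta_x$. Put
\[
w(x)=\int y^2\,\Pi_x(dy),\qquad w_\epsilon(x)=\int y^2\min(1,\epsilon|y|)\,\Pi_x(dy).
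\]
By \eqref{eq:var}, $w=\int_0^ae^{(a-r)G}\Psi f_r\,dr$, so $\nu(w)=e^{\beta a}\Sigma_a$. By dominated convergence, $\nu(w_\epsilon)\to0$ as $\epsilon\to0$.

Let $\Delta_t=e^{-\beta t/2}(Z_t(f)-Z_{t-a}(f_a))$, which is centered given $\F_{t-a}$. We use the inequality $|e^{iy}-1-iy+y^2/2|\le\min(y^2,|y|^3)$. For real $\theta$ with $|\theta|e^{-\beta t/2}\le\epsilon$, it gives
\[
\E[e^{i\theta\Delta_t}\mid\F_{t-a}]=\exp\Big(-\frac{\theta^2}2e^{-\beta t}Z_{t-a}(w)+\rho_t\Big),
\qquad |\rho_t|\le\theta^2e^{-\beta t}Z_{t-a}(w_\epsilon).
\]
By \eqref{eq:slln}, applied to $w$ and to $w_\epsilon$ with $\epsilon\downarrow0$, this converges almost surely to $e^{-\theta^2W\Sigma_a/2}$.

For $B\in\F_\infty$ we have $\PP(B\mid\F_{t-a})\to\one_B$ in $L^1$. Therefore
\[
\E[\one_Be^{i\theta\Delta_t}]\to\E[\one_Be^{-\theta^2W\Sigma_a/2}].
\]
Let $a\to\infty$ and use the first bound in \eqref{eq:second}.
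\end{proof}

\subsubsection{Return to the tour index}

Since $|Z_{t_n}|\sim\beta n$, \eqref{eq:slln} gives
\[
t_n-\beta^{-1}\log n\to\zeta:=\beta^{-1}\log(\beta/W).
\]
Fix $\eta\in(0,1)$. There are a deterministic time $u_0$ and an $\F_{u_0}$-measurable variable $\zeta'$, taking finitely many values, such that the event $B=\{\zeta'<\zeta<\zeta'+\eta\}$ has probability at least $1-\eta$. For large $n$, $t_n'=\beta^{-1}\log n+\zeta'$ is a stopping time exceeding $u_0$. On $B$, eventually $t_n\in[t_n',t_n'+\eta]$.

Applying Lemma \ref{lem:stable} on each level set of $\zeta'$ gives
\begin{equation}\label{eq:tn}
e^{\beta(\zeta-\zeta')/2}\,\frac{Z_{t_n'}(f)}{\sqrt{\beta n}}
=\frac{e^{-\beta t_n'/2}Z_{t_n'}(f)}{\sqrt W}\to^d\mathcal N(0,\Sigma_\infty).
\end{equation}

Fix $H>1$ and put $u_n=\beta^{-1}\log n+H+1$. Split the increments of $Z(f)$ into drift and martingale parts. The Cauchy--Schwarz inequality, Doob's inequality and the monotonicity of $Z$ give
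\[
\E\Big[\sup_{0\le u\le\eta}|Z_{t_n'+u}(f)-Z_{t_n'}(f)|^2;\ |\zeta'|\le H\Big]
\le2\eta\int_0^{u_n}\E\big[Z_u(Gf)^2\big]du+8\eta\,\E Z_{u_n}(\Psi f).
\]
By \eqref{eq:second} the right side is at most $C_H\eta n$, where $C_H$ does not depend on $\eta$ or $\zeta'$. Hence, for $\epsilon>0$,
\[
\limsup_n\PP\big(|Z_{t_n}(f)-Z_{t_n'}(f)|>\epsilon\sqrt n\big)\le\eta+\PP(|\zeta|>H-1)+C_H\eta/\epsilon^2 .
\]

On $B$, the first factor in \eqref{eq:tn} lies in $[1,e^{\beta\eta/2}]$. Letting $\eta\to0$ and then $H\to\infty$, we conclude that $Z_{t_n}(f)/\sqrt{\beta n}\to^d\mathcal N(0,\Sigma_\infty)$. Since $\mu_n(f)=Z_{t_n}(f)/((n+1)T_n)$ and $T_n\to\beta$, part (3) follows. This completes the proofs of Theorems \ref{thm:main} and \ref{thm:ct}. \qed

\subsection{Proof of Theorem \ref{thm:slow}}

Time is discrete from now on. We have $t_n=\sum_{k<n}E_k/((k+1)T_k)$ and $T_k\to\beta$. Conditioning on the algorithm shows that $\sum_k(E_k-1)/((k+1)T_k)$ converges almost surely. Hence
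\[
\beta t_n-\log n=\sum_{k<n}\frac{\beta-T_k}{(k+1)T_k}+O(1).
\]

Suppose that $\sum(\beta-T_n)^+/n<\infty$ with positive probability. On that event $e^{\beta t_n}=O(n)$, so $\liminf e^{-\beta t}|Z_t|>0$. By Theorem \ref{thm:main}(1) and the strict positivity of QSDs, $\liminf\mu_n(x_*)>0$. Fatou's lemma now gives
\[
\liminf_{t\to\infty}e^{-\beta t}Z_0(e^{tG}\one_*)>0 .
\]

Take $\nu\in\M$ and define the stochastic matrix $\hat G(y,x)=\nu(x)G(x,y)/(\beta\nu(y))$. Then
\[
e^{-\beta t}e^{tG}(x,x_*)=\frac{\nu(x_*)}{\nu(x)}\sum_{j\ge0}e^{-\beta t}\frac{(\beta t)^j}{j!}\hat G^j(x_*,x).
\]
As $Z_0$ has finite support, $\hat G^j(x_*,x)$ fails to tend to zero for some $x$. So $\hat G$ is positive recurrent. If $\pi$ is its stationary distribution, then $h=\pi/\nu$ satisfies $Gh=\beta h$ and $\nu(h)=1$. From $Gh=h+QGh$ we get $Qh=\lambda h$. Thus (P) holds, a contradiction. This proves the first claim.

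For the second, let $\alpha=\one-Q\one$ be the one-step absorption probability. For a tour from any state,
\[
1-N(\alpha)=\sum_{k<\tau}\big(\one_{\{\tau=k+1\}}-\alpha(X_k)\big)
\]
is a sum of martingale differences. It has mean zero and variance at most $\E N(\alpha)=1$. By the martingale strong law, $\Lambda_n(\alpha)=n+o(n^{2/3})$. That is,
\begin{equation}\label{eq:Tmu}
\mu_n(\alpha)=1/T_n+o(n^{-1/3}).
\end{equation}
Every $\nu\in\M$ has $\nu(\alpha)=1/\beta$. So $d(\mu_n,\M)\ge|1/T_n-1/\beta|-o(n^{-1/3})$, and the second claim follows from the first. \qed

\subsection{Proof of Theorem \ref{thm:queue}}

The queue satisfies (R), so the results of Section \ref{sub:conv} apply. For complex $\theta$ define
\[
\phi_\theta(x)=\gamma^{-x}\frac{\sin x\theta}{\sin\theta}=\gamma^{-x}\sum_{j=0}^{x-1}e^{i(x-1-2j)\theta},
\qquad g(\theta)=\frac1{1-\lambda\cos\theta}.
\]
Then $Q\phi_\theta=\lambda\cos\theta\,\phi_\theta$, and $|\phi_\theta|\le\phi_{i\epsilon}$ when $|\mathrm{Im}\,\theta|\le\epsilon$. If $\lambda\cosh(\mathrm{Im}\,\theta)<1$, it follows that $G\phi_\theta=g(\theta)\phi_\theta$, with absolute convergence, and that $W_t(\theta)=e^{-tg(\theta)}Z_t(\phi_\theta)$ is a martingale. Near zero,
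\begin{equation}\label{eq:g}
g(\theta)=\beta-\tfrac12\lambda\beta^2\theta^2+O(|\theta|^4).
\end{equation}

\subsubsection{Convergence of the martingales}

\begin{lem}\label{lem:big}
Almost surely, $W:=\lim_tW_t(0)$ is positive, and $W_t(\theta)\to W$ as $t\to\infty$ and $\theta\to0$ jointly.
\end{lem}

\begin{proof}
Let $\epsilon>0$ be small, $c=1+\epsilon$ and $\eta=\epsilon\log(1/\gamma)+c\epsilon$. Since $\phi_{i\epsilon}(x)$ is comparable to $\gamma^{-x}e^{\epsilon x}$, we have $\phi_{i\epsilon}^c\le C\phi_{i\eta}$. H\"older's inequality with weights $2^{-k}$ gives
\[
\E_x\big[N(\phi_{i\epsilon})^c\big]\le2^\epsilon\sum_{k\ge0}2^{\epsilon k}Q^k(\phi_{i\epsilon}^c)(x)\le C\phi_{i\eta}(x),
\]
because $2^\epsilon\lambda\cosh\eta<1$ for small $\epsilon$.

As $c\le2$, the Burkholder--Davis--Gundy inequality bounds $\E\sup_t|W_t(\theta)-W_0(\theta)|^c$ by a constant times the expected sum of the $c$-th powers of the absolute jumps. For $|\theta|\le\epsilon$ this is at most
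\[
C\int_0^\infty e^{u(g(i\eta)-c\,\mathrm{Re}\,g(\theta))}\,du .
\]
By \eqref{eq:g}, $g(i\eta)-c\,\mathrm{Re}\,g(\theta)=-\epsilon\beta+O(\epsilon^2)$. For a fixed small $\epsilon$, the bound is therefore finite, uniformly in $|\theta|\le\epsilon$.

Consequently $\int_{|\theta|=\epsilon}\sup_t|W_t(\theta)|\,|d\theta|$ is almost surely finite. By Cauchy's formula the analytic functions $W_t(\cdot)$ are Lipschitz on $|\theta|\le\epsilon/2$, uniformly in $t$. This proves the joint convergence.

The martingale $W_t(0)$ is bounded in $L^c$. So when $Z_0=\delta_{x_*}$, its limit is positive with some probability $\pi_0>0$. In general, $Z_t$ contains $\lfloor Z_t(x_*)\rfloor$ unit masses at $x_*$, and these have independent descendants. Hence $\PP(W=0)\le\E(1-\pi_0)^{\lfloor Z_t(x_*)\rfloor}$, which tends to zero by Lemma \ref{lem:growth}.
\end{proof}

\subsubsection{Laplace asymptotics}

Let $s=\lfloor20t/21\rfloor$ and $r=t-s$. For bounded $f$ put $\hat f(\theta)=\sum_yf(y)\gamma^y\sin y\theta$. Orthogonality of the sines gives
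\[
f=\frac2\pi\int_0^\pi\hat f(\theta)\sin\theta\,\phi_\theta\,d\theta .
\]
Apply $Z_se^{rG}$, using $|\phi_\theta|\le\phi_0$ to justify Fubini's theorem. With Lemma \ref{lem:window} this yields
\begin{equation}\label{eq:four}
Z_t(f)=\frac2\pi\int_0^\pi\hat f(\theta)\sin\theta\;e^{tg(\theta)}W_s(\theta)\,d\theta+O(e^{0.9\beta t}).
\end{equation}

On $[0,\pi]$, $\beta-g(\theta)$ is at least a positive multiple of $\theta^2$. So, for some $c'>0$,
\[
|e^{tg(\theta)}W_s(\theta)|\le e^{rg(\theta)}Z_s(\phi_0)\le e^{\beta t-c't\theta^2}\sup_uW_u(0).
\]
With $c_\gamma=\gamma/(1-\gamma)^2$ we have $y\gamma^y=c_\gamma\nu(y)$. Writing $m(f)=\sum_yy^2f(y)\nu(y)$, it follows that
\[
\hat f(\theta)=c_\gamma\big(\theta\,\nu(f)-\theta^3m(f)/6\big)+O(\theta^5).
\]

Substitute $\theta=u/\sqrt t$ in \eqref{eq:four}, and let $I_j=\int_0^\infty u^je^{-\lambda\beta^2u^2/2}du$. Dominated convergence, \eqref{eq:g} and Lemma \ref{lem:big} give, when $\nu(f)=0$,
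\[
t^{3/2}e^{-\beta t}|Z_t|\to\frac2\pi c_\gamma WI_2,
\qquad
t^{5/2}e^{-\beta t}Z_t(f)\to-\frac2\pi c_\gamma WI_4\,\frac{m(f)}6 .
\]
Since $W>0$ and $I_4/I_2=3/(\lambda\beta^2)$, we get $t_n\,\mu_n(f)\to-m(f)/(2\lambda\beta^2)$. Also $\log n\sim\beta t_n$, by Lemmas \ref{lem:growth} and \ref{lem:ratio}. Applying this to $f-\nu(f)$ proves the first claim.

For the second, take $f=\alpha=q\one_{\{1\}}$. Here $\nu(\alpha)=1/\beta$ and
\[
m(\one)=1+\frac{6\gamma}{(1-\gamma)^2}=1+3\lambda\beta,
\]
so $m(\alpha-\nu(\alpha))=-3\lambda$. By the first claim and \eqref{eq:Tmu}, $(\log n)(1/T_n-1/\beta)\to3/(2\beta)$. Equivalently, $(\log n)(T_n-\beta)\to-3\beta/2$. \qed

\end{document}
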